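# An upper bound for the off-diagonal Ramsey number of the Fano plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a 3-uniform hypergraph $H$, let $r(H,n)$ be the least $N$ such that every $H$-free 3-uniform hypergraph on $N$ vertices has an independent set of size $n$. Conlon, He, Nie and Post asked whether $r(F,n)$ is polynomial or quasipolynomial for the Fano plane $F$, and a theorem of Gishboliner, Hajebi and Li shows that it is not polynomial. We prove that $r(F,n)\le n^{O(\log^2 n)}$. More generally, if we blow up any $H$ and add a vertex whose link is bipartite and lies inside the parts, then $\log r(H,n)$ grows by a factor of at most $O(\log^2 n)$. It follows that $r(\mathrm{PG}(d,2),n)\le 2^{O_d(\log^{2d-1}n)}$ for the projective Steiner triple systems.

## 1. Introduction

The off-diagonal Ramsey number $r(H,n)$ of a 3-uniform hypergraph, or 3-graph, $H$ is the least $N$ such that every 3-graph on $N$ vertices contains a copy of $H$ or an independent set of size $n$. We fix $H$ and let $n$ grow. Conlon, Fox and Sudakov [4] proved that $r(H,n)\le 2^{O_H(n^2\log n)}$ for every $H$, but the true growth rate depends strongly on $H$.

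Erdős and Hajnal [6] showed that $r(H,n)$ is polynomial when $H$ is *iterated tripartite*, that is, contained in an iterated blowup of an edge. At the other extreme, Fox and He [9] showed that $r(H,n)\ge 2^{\Omega(n\log n)}$ when some vertex of $H$ has a non-bipartite link. Superpolynomial growth occurs even for linear 3-graphs, in which two edges share at most one vertex [2, 14]. Conlon, Fox, Gunby, He, Mubayi, Suk, Verstraëte and Yu [3] conjectured that only iterated tripartite 3-graphs have polynomial growth, and Gishboliner, Hajebi and Li [11] recently proved this.

Less is known about the rates in between. He, Nie, Post and Verstraëte [13] found the first 3-graphs whose growth is quasipolynomial but not polynomial. A natural test case is the Fano plane $F$, whose edges are the seven lines of the projective plane over $\mathbb F_2$. Conlon, He, Nie and Post [5, Problem 5.1] asked whether $r(F,n)$ is polynomial or quasipolynomial. Since $F$ is not iterated tripartite, [11] excludes polynomial growth. We prove the following upper bound.

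**Theorem 1.1.** *The Fano plane satisfies $r(F,n)\le 2^{O(\log^3 n)}$. Equivalently, every Fano-free 3-graph on $N$ vertices has an independent set of size $2^{\Omega((\log N)^{1/3})}$.*

So the growth is quasipolynomial, with exponent at most 3. We do not determine the exact exponent. The closest earlier works are [5] and [13]. We have not been able to check which exponent their methods give for $F$, and we claim no priority for the qualitative statement that $r(F,n)$ is at most quasipolynomial. Our contribution is the quantitative bound, which comes from a general theorem about the following operation.

**Definition 1.2 (Coned blowup).** Let $H$ be a 3-graph on $[h]$ and let $t\ge1$. The 3-graph $D_t(H)$ has as vertices an apex $a$ and the elements of disjoint $t$-sets $X_1,Y_1,\dots,X_h,Y_h$. Its edges are

- all triples with one vertex in each of $X_i\cup Y_i$, $X_j\cup Y_j$ and $X_k\cup Y_k$, for $ijk\in E(H)$;
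- all triples $axy$ with $x\in X_i$ and $y\in Y_i$, for $i\in[h]$.

**Theorem 1.3.** *Let $H$ be a 3-graph with at least one edge, and let $t\ge1$. There is a constant $C=C(H,t)$ such that, for all $n\ge2$,*
$$r(D_t(H),n)\le r(H,n)^{C\log^2 n}.$$

The power of $\log n$ here does not depend on $H$ or $t$. By [9], the bipartite link of the apex cannot be replaced by a non-bipartite one.

Let $\mathrm{PG}(d,2)$ be the Steiner triple system whose vertices are the nonzero vectors of $\mathbb F_2^{d+1}$ and whose edges are the triples with sum zero. The case $d=2$ of the next result is Theorem 1.1.

**Corollary 1.4.** *For each fixed $d\ge2$,*
$$r(\mathrm{PG}(d,2),n)\le 2^{O_d(\log^{2d-1}n)}.$$

We build an independent set by repeatedly merging independent sets from two disjoint vertex sets $A$ and $B$, a recursion in the style of Erdős and Hajnal [7]. The obstacles are the *heavy* pairs in $A$, which form edges with many vertices of $B$, and likewise the heavy pairs in $B$.

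To control them, we start from many copies of $H$ in $A$ and try to duplicate the vertices one at a time, using a heavy pair each time. Duplicating a vertex and adding an edge through the two twins is the vertex-bridging operation of He, Mahabaduge, Pothapragada, Rooney and Seabold [12]. They carry it out by supersaturation and Turán's theorem, in a setting where every link has small independence number. We have no such hypothesis, so a step may fail. When it does, dependent random choice (see [10]) gives a random coloring of $A$ under which each heavy pair is rarely monochromatic.

Passing to a subset with no heavy pairs at all would be too expensive. Instead we keep the heavy pairs and their random coloring, and resample that coloring at every lower level of the recursion. The key point, Lemma 4.1, is that the colorings from all earlier levels can be used together without interfering with one another. We suspect that the remaining cost of resampling can also be avoided.

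**Conjecture 1.5.** *The Fano plane satisfies $r(F,n)\le n^{O(\log n)}$.*

Section 2 contains definitions and two counting lemmas. Section 3 carries out the duplication, and Section 4 proves Theorem 1.3. We deduce Theorem 1.1 and Corollary 1.4 in Section 5, and end with open questions in Section 6.

## 2. Preliminaries

Logarithms are to base 2. Until the end of Section 4, fix $H$, $t$ and $n$ as in Theorem 1.3, with $V(H)=[h]$. Fix also a $D_t(H)$-free 3-graph $G$ with no independent set of size $n$. All vertex sets below are subsets of $V(G)$.

Put $L=C_0\,r(H,n)$, where $C_0=C_0(t)$ is a large integer. Since $r(H,n)\ge n$, we may assume that $L\ge4n$, that $L\ge t^2$, and that
$$m^{-4t-1}+e^{-m/4}\le m^{-4t}\qquad\text{for all }m\ge L. \tag{1}$$

**Definition 2.1 (Light pairs and heavy bicliques).** Let $U$ be a nonempty vertex set. A pair $xy$ is *$U$-light* if $uxy\in E(G)$ for at most $L^{-3}|U|$ vertices $u\in U$.

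A *biclique* is any tuple $K=(x_1,\dots,x_t,y_1,\dots,y_t)$ of distinct vertices. Its neighborhood $N(K)$ is the set of vertices $u$ with $ux_iy_j\in E(G)$ for all $i,j\in[t]$. For a positive integer $\ell$, let $\mathcal K_\ell(U)$ be the family of bicliques $K$ with
$$|N(K)\cap U|\ge L^{-\ell}|U|.$$

For the Fano plane only $t=1$ is needed, and then a biclique is just an ordered pair.

**Definition 2.2 (Separable family).** A family $\mathcal K$ of bicliques is *$c$-separable on $A$* if there are an integer $M$ with $L\le M\le L^c$ and a random coloring $\chi:A\to[M]$ such that every $K\in\mathcal K\cap A^{2t}$ is monochromatic with probability at most $M^{-2t}$.

A uniformly random coloring gives probability $M^{1-2t}$, so the definition asks for a saving of a factor $M$. The property is preserved if we shrink $\mathcal K$, shrink $A$, or increase $c$.

An *embedding* of $H$ is a tuple $(v_1,\dots,v_h)$ of distinct vertices with $v_iv_jv_k\in E(G)$ whenever $ijk\in E(H)$. The first lemma is the usual supersaturation argument [8].

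**Lemma 2.3.** *If $|A|\ge L$, then $A^h$ contains at least $(|A|/L)^h$ embeddings of $H$.*

*Proof.* Write $r=r(H,n)\le L$. Every $r$-subset of $A$ contains a copy of $H$, and in particular $r\ge h$. By double counting, the number of $h$-subsets of $A$ that span a copy of $H$ is at least
$$\binom{|A|}{r}\Big/\binom{|A|-h}{r-h}=\binom{|A|}{h}\Big/\binom rh\ge\left(\frac{|A|}{r}\right)^h.\qquad\square$$

The second lemma passes from bicliques to pairs, by the convexity argument of Kővári, Sós and Turán [15].

**Lemma 2.4.** *Let $\ell=6t^2+1$, let $A$ and $B$ be disjoint sets of size at least $L^{\ell+1}$, and let $U$ be nonempty. Suppose that at most $L^{-\ell}|A|^t|B|^t$ tuples in $A^t\times B^t$ belong to $\mathcal K_\ell(U)$. Then all but at most $L^{-3}|A||B|$ pairs in $A\times B$ are $U$-light.*

*Proof.* For $u\in U$, let $\rho_u$ be the proportion of pairs $(x,y)\in A\times B$ with $uxy\in E(G)$. Let $\rho$ be the average of the $\rho_u$. Choose $u\in U$ and $K=(x_1,\dots,x_t,y_1,\dots,y_t)\in A^t\times B^t$ uniformly and independently. Let $\mathcal E$ be the event that every $ux_iy_j$ is an edge.

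Two applications of Jensen's inequality give $\Pr(\mathcal E\mid u)\ge\rho_u^{t^2}$, and a third gives $\Pr(\mathcal E)\ge\rho^{t^2}$.

On the other hand, $K$ has a repeated vertex with probability at most $t^2L^{-\ell-1}\le L^{-\ell}$, and it belongs to $\mathcal K_\ell(U)$ with probability at most $L^{-\ell}$. For every other $K$ we have $\Pr(\mathcal E\mid K)<L^{-\ell}$. Hence
$$\rho^{t^2}\le3L^{-\ell}\le L^{-6t^2}.$$
So $\rho\le L^{-6}$, and Markov's inequality finishes the proof. $\square$

## 3. Separable Families via Duplication

This is the only section that uses the absence of $D_t(H)$ from $G$.

**Lemma 3.1.** *For every positive integer $\ell$ there is an integer $c=c(\ell,h,t)$ with the following property. Let $A$ and $B$ be disjoint, with $|A|\ge L$ and $B\ne\emptyset$. Then there are $A'\subseteq A$ and $B'\subseteq B$ such that $|A'|\ge L^{-c}|A|$, $|B'|\ge L^{-c}|B|$, and $\mathcal K_\ell(B')$ is $c$-separable on $A'$.*

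*Proof.* Put $m_1=L^h$ and $m_{i+1}=m_i^{4t+3}$. Let
$$c=\max\{\ell h,\ 2h(4t+3)^{h-1}\},$$
so that $m_h^2\le L^c$.

Let $0\le i\le h$, and let $K_1,\dots,K_i$ be bicliques inside $A$. Write
$$B_i=B\cap N(K_1)\cap\dots\cap N(K_i).$$
Let $T_i$ be the set of tuples $(v_{i+1},\dots,v_h)\in A^{h-i}$ such that $(u_1,\dots,u_i,v_{i+1},\dots,v_h)$ is an embedding of $H$ for every choice of vertices $u_1\in K_1,\dots,u_i\in K_i$. Call the sequence $K_1,\dots,K_i$ *promising* if
$$|B_i|\ge L^{-\ell i}|B|\qquad\text{and}\qquad |T_i|\ge |A|^{h-i}/m_{i+1}. \tag{2}$$
By Lemma 2.3, the empty sequence is promising.

No sequence of length $h$ is promising. Indeed, for such a sequence $T_h$ would contain the empty tuple, so every transversal of $K_1,\dots,K_h$ would be an embedding of $H$. In particular, these bicliques would be pairwise disjoint. Together with any vertex of the nonempty set $B_h$, they would form a copy of $D_t(H)$.

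Take a promising sequence of maximum length $i<h$. Put $m=m_{i+1}$ and $\Omega=A^{h-i-1}$, which is a single point if $i=h-1$. For $x\in A$, let
$$\Lambda(x)=\{\omega\in\Omega:(x,\omega)\in T_i\}.$$
Define
$$A'=\{x\in A:|\Lambda(x)|\ge|\Omega|/(2m)\},\qquad B'=B_i.$$
By (2), $\sum_{x\in A}|\Lambda(x)|\ge|A||\Omega|/m$. The vertices outside $A'$ contribute at most $|A||\Omega|/(2m)$ to this sum. Therefore $|A'|\ge|A|/(2m)\ge L^{-c}|A|$. Also $|B'|\ge L^{-c}|B|$.

Let $K\in\mathcal K_\ell(B')$ lie inside $A'$. Appending $K$ to our sequence preserves the first inequality in (2), so by maximality it violates the second. That is,
$$\Big|\bigcap_{x\in K}\Lambda(x)\Big|<m^{-4t-3}|\Omega|. \tag{3}$$

Set $M=m^2$, so that $L\le M\le L^c$. Choose $\omega_1,\dots,\omega_{M-1}\in\Omega$ uniformly and independently. As in min-wise hashing [1], color $x\in A'$ with the least $j$ such that $\omega_j\in\Lambda(x)$, and with $M$ if there is no such $j$.

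If all vertices of $K$ receive a color $j<M$, then $\omega_j$ lies in the intersection in (3). If they all receive color $M$, then no $\omega_j$ lies in $\Lambda(x)$, where $x$ is the first vertex of $K$. So, by (1), the probability that $K$ is monochromatic is at most
$$Mm^{-4t-3}+\Big(1-\frac1{2m}\Big)^{M-1}\le m^{-4t-1}+e^{-m/4}\le M^{-2t}.\qquad\square$$

Applying the lemma twice gives a symmetric version.

**Lemma 3.2.** *For every positive integer $\ell$ there is an integer $c=c(\ell,h,t)$ with the following property. Every set $S$ with $|S|\ge L^{c+1}$ has disjoint subsets $A$ and $B$, each of size at least $L^{-c}|S|$, such that $\mathcal K_\ell(B)$ is $c$-separable on $A$ and $\mathcal K_\ell(A)$ is $c$-separable on $B$.*

*Proof.* Let $c_2$ be the constant of Lemma 3.1 for $\ell$, let $c_1$ be its constant for $\ell+c_2$, and put $c=c_1+c_2+1$. Partition $S$ into sets $A_0$ and $B_0$ of size at least $|S|/L$.

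Apply Lemma 3.1 to $(A_0,B_0)$ with parameter $\ell+c_2$. We obtain $A_1\subseteq A_0$ and $B_1\subseteq B_0$, each of size at least $L^{-c_1-1}|S|\ge L$, such that $\mathcal K_{\ell+c_2}(B_1)$ is $c_1$-separable on $A_1$.

Now apply it to $(B_1,A_1)$ with parameter $\ell$. We obtain $B\subseteq B_1$ and $A\subseteq A_1$, each of size at least $L^{-c}|S|$, such that $\mathcal K_\ell(A)$ is $c_2$-separable on $B$.

Since $|B|\ge L^{-c_2}|B_1|$, we have $\mathcal K_\ell(B)\subseteq\mathcal K_{\ell+c_2}(B_1)$. Hence $\mathcal K_\ell(B)$ is $c_1$-separable on $A$. $\square$

## 4. Upper Bounds via Simultaneous Sparsification

A separable family is sparse on a typical color class. Restricting to a color class for a second family might seem able to make the first one dense again. This does not happen on average, because independent colorings can be applied in any order, and each family may treat its own coloring as the last.

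**Lemma 4.1.** *Let $\mathcal K_1,\dots,\mathcal K_s$ be families of bicliques, each $c$-separable on a nonempty set $S$, and let $p$ be a positive integer. Then there is $S'\subseteq S$ with*
$$|S'|\ge\tfrac12L^{-cps}|S|\qquad\text{and}\qquad\sum_{i=1}^s\big|\mathcal K_i\cap (S')^{2t}\big|\le2sL^{-p}|S'|^{2t}.$$

*Proof.* For $s=0$, take $S'=S$. Otherwise, let $\chi_i$ be the product of $p$ independent copies of the random coloring for $\mathcal K_i$. It has $M_i$ colors, where $L^p\le M_i\le L^{cp}$, and makes each member of $\mathcal K_i\cap S^{2t}$ monochromatic with probability at most $M_i^{-2t}$. Choose $\chi_1,\dots,\chi_s$ independently.

We count tuples in $S^{2t}$, allowing repeated vertices. Let $Z$ be the number that are monochromatic under every coloring, and let $Z_i$ be the number of these that belong to $\mathcal K_i$. Let $Z^{(i)}$ be the number that are monochromatic under every $\chi_j$ with $j\ne i$. By independence,
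$$\mathbb E Z_i\le M_i^{-2t}\,\mathbb E Z^{(i)}.$$
The coloring $\chi_i$ divides each class of $(\chi_j)_{j\ne i}$ into at most $M_i$ parts. By convexity, $Z\ge M_i^{1-2t}Z^{(i)}$ in every outcome. Therefore
$$\mathbb EZ_i\le M_i^{-1}\,\mathbb EZ\le L^{-p}\,\mathbb EZ.$$
Fix an outcome with $\sum_iZ_i\le sL^{-p}Z$.

The joint coloring $(\chi_1,\dots,\chi_s)$ has at most $Q=\prod_iM_i\le L^{cps}$ classes, so $Z\ge Q^{1-2t}|S|^{2t}$. The classes of size less than $|S|/(2Q)$ contribute at most
$$|S|\left(\frac{|S|}{2Q}\right)^{2t-1}\le\frac Z2$$
to $Z$. The other classes $S'$ thus satisfy $\sum|S'|^{2t}\ge Z/2$. By averaging, one of them has the required property. $\square$

We can now run the recursion. Put $k=\lceil\log n\rceil$ and $\ell=6t^2+1$. Let $c$ be the constant of Lemma 3.2 for this $\ell$, and set
$$p=2tc+\ell+1,\qquad R=L^{cpk+c+1}.$$
The numbers $\ell$, $c$ and $p$ depend only on $h$ and $t$.

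**Proposition 4.2.** *Let $0\le j\le k$ and $0\le s\le k-j$. Let $S$ be a set with $|S|\ge L^{\ell+1}R^j$, and let $U_1,\dots,U_s$ be nonempty sets such that each $\mathcal K_\ell(U_i)$ is $c$-separable on $S$. Then $S$ contains an independent set of size $2^j$ in which every pair is $U_i$-light for every $i$.*

*Proof.* We use induction on $j$. For $j=0$, any vertex of $S$ will do.

Let $j\ge1$. Apply Lemma 4.1 to the families $\mathcal K_\ell(U_i)$, obtaining a set $S'$ with
$$|S'|\ge\tfrac12L^{-cpk}|S|\ge\tfrac12L^{c+1}\cdot L^{\ell+1}R^{j-1}\ge L^{c+1}.$$
Apply Lemma 3.2 to $S'$. It gives disjoint $A,B\subseteq S'$ with
$$|A|,|B|\ge L^{-c}|S'|\ge2L^{\ell+1}R^{j-1}, \tag{4}$$
such that $\mathcal K_\ell(B)$ is $c$-separable on $A$ and $\mathcal K_\ell(A)$ is $c$-separable on $B$.

We have $2s\le2n\le L$. So, for each $i$, the number of members of $\mathcal K_\ell(U_i)$ in $A^t\times B^t$ is at most
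$$2sL^{-p}|S'|^{2t}\le L^{1-p+2tc}|A|^t|B|^t=L^{-\ell}|A|^t|B|^t.$$
By Lemma 2.4, for each $i$,
$$\text{at most }L^{-3}|A||B|\text{ pairs in }A\times B\text{ are not }U_i\text{-light}. \tag{5}$$

Put $q=2^{j-1}$, so that $q<n$. By (4), every subset of $A$ of size at least $|A|/2$ satisfies the induction hypothesis for $j-1$, with the list $U_1,\dots,U_s,B$. We may therefore remove independent $q$-sets from $A$, one at a time, until they cover at least half of $A$. These sets are disjoint, and every pair inside one of them is $B$-light and $U_i$-light for all $i$.

Let $I$ be a uniformly random one of these sets. Each vertex of $A$ lies in $I$ with probability at most $2q/|A|$. Independently, choose $J\subseteq B$ in the same way, using the list $U_1,\dots,U_s,A$.

The set $I\cup J$ has size $2^j$. It has the required properties unless one of three events occurs.

1. *Some edge has two vertices in $I$ and one in $J$.* Given $I$, at most $\binom q2L^{-3}|B|$ vertices of $B$ form an edge with a pair from $I$. Each lies in $J$ with probability at most $2q/|B|$. So this event has probability at most $q^3L^{-3}$.

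2. *Some edge has two vertices in $J$ and one in $I$.* By symmetry, this has probability at most $q^3L^{-3}$.

3. *Some pair in $I\times J$ is not $U_i$-light for some $i$.* By (5) and the independence of $I$ and $J$, this has probability at most $4sq^2L^{-3}$.

The three probabilities sum to at most $6n^3L^{-3}<1$, so some choice of $I$ and $J$ succeeds. $\square$

*Proof of Theorem 1.3.* Suppose that $|V(G)|\ge L^{\ell+1}R^k$. Proposition 4.2, with $j=k$, $s=0$ and $S=V(G)$, gives an independent set of size $2^k\ge n$. This contradicts the choice of $G$. Hence
$$r(D_t(H),n)\le L^{\ell+1}R^k=L^{\ell+1+k(cpk+c+1)}.$$
Since $k\le2\log n$ and $L=C_0\,r(H,n)$ with $r(H,n)\ge2$, this is at most $r(H,n)^{C\log^2n}$ for a suitable $C=C(H,t)$. $\square$

## 5. Implications for Steiner Triple Systems

**Lemma 5.1.** *For every $d\ge1$, the 3-graph $\mathrm{PG}(d+1,2)$ is contained in $D_1(\mathrm{PG}(d,2))$.*

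*Proof.* Write the vertices of $\mathrm{PG}(d+1,2)$ as the nonzero pairs $(v,\varepsilon)\in\mathbb F_2^{d+1}\times\mathbb F_2$. Take the apex to be $a=(0,1)$. For $v\ne0$, put $X_v=\{(v,0)\}$ and $Y_v=\{(v,1)\}$.

Every edge through $a$ has the form $\{a,(v,0),(v,1)\}$. In any other edge, the three first coordinates are nonzero and sum to zero. They are therefore distinct and form an edge of $\mathrm{PG}(d,2)$. In both cases the edge belongs to $D_1(\mathrm{PG}(d,2))$. $\square$

*Proof of Corollary 1.4 and Theorem 1.1.* The 3-graph $\mathrm{PG}(1,2)$ is a single edge, so $r(\mathrm{PG}(1,2),n)=n$. By Lemma 5.1 and Theorem 1.3,
$$\log r(\mathrm{PG}(d+1,2),n)\le C_d\,\log^2n\cdot\log r(\mathrm{PG}(d,2),n).$$
Induction on $d$ gives $\log r(\mathrm{PG}(d,2),n)=O_d(\log^{2d-1}n)$. Since $F=\mathrm{PG}(2,2)$, Theorem 1.1 follows. $\square$

**Remark 5.2.** The theorem of [11] states that $r(H,n)$ is bounded by a polynomial in $n$ if and only if $H$ is iterated tripartite. For completeness, we recall why $F$ is not.

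If it were, there would be a nonconstant map $f:V(F)\to\mathbb Z_3$ that is constant or injective on each line. Such a map sums to zero on every line. Summing over the three lines through a point $v$ gives $\sum_{u\ne v}f(u)=0$. Thus $f(v)=\sum_uf(u)$ for every $v$, so $f$ is constant, a contradiction.

Every $\mathrm{PG}(d,2)$ with $d\ge2$ contains $F$. So none of the Ramsey numbers in Corollary 1.4 is polynomial.

## 6. Further Directions

The factor $\log^2n$ in Theorem 1.3 arises because the recursion has about $\log n$ levels, and each level resamples up to $\log n$ colorings. A positive answer to the following question would imply Conjecture 1.5.

**Question 6.1.** If $H$ is a single edge, is $r(D_t(H),n)\le n^{O_t(\log n)}$?

Our bound for $\mathrm{PG}(d,2)$ has an exponent that is linear in $d$. We do not know whether any growth with $d$ is necessary.

**Question 6.2.** For every constant $C$, is there a $d$ such that $r(\mathrm{PG}(d,2),n)\ge2^{\log^Cn}$ for all large $n$?
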